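\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Ginzburg-Landau-Painlev\'e vortices by comparison]{Vortex solutions of the Ginzburg-Landau-Painlev\'e system by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Painlev\'e system $\Delta y-x_1y-2|y|^2y=0$ has, for each $n\geq 3$, a vortex solution $y:\R^n\to\R^{n-1}$. Its profile is monotone in both of its variables, tends to the Hastings-McLeod solution far from the $x_1$ axis, and approaches a rescaled Ginzburg-Landau vortex as $x_1\to-\infty$. Smyrnelis proved this by energy minimization and moving planes. We give a short proof based on one comparison lemma in bounded domains. Two explicit barriers determine the asymptotic behaviour, and one translation gives both monotonicity properties. The barriers also yield a rate of convergence to the Ginzburg-Landau vortex.
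\end{abstract}

\maketitle

\section{The Painlev\'e system and its vortices}

\subsection{The model}
We are concerned with the extended Painlev\'e equation
\begin{equation}\label{pain}
\Delta y-x_1y-2|y|^2y=0,\qquad x=(x_1,\ldots,x_n)\in\R^n,\quad y:\R^n\to\R^m.
\end{equation}
It arises in a model of nematic liquid crystals lit by a laser, where it governs the thin layer between the illuminated and the dark parts of the sample (cf. \cite{CDKSV,CKS1}). For fixed $x_1$, the potential $\frac12x_1|y|^2+\frac12|y|^4$ is minimal on the sphere of radius $\sqrt{(-x_1)^+/2}$. One therefore looks for vortices in the hyperplanes orthogonal to the $x_1$ axis, which leads to the choice $m=n-1$.

\subsection{The O.D.E. and the scalar P.D.E}
For $n=m=1$, \eqref{pain} is the second Painlev\'e O.D.E. Hastings and McLeod \cite{HM} proved that the problem
\begin{equation}\label{hm}
h''=xh+2h^3\ \text{ in }\R,\qquad h(+\infty)=0,\qquad h(x)\sim\sqrt{-x/2}\ \text{ as }x\to-\infty,
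\end{equation}
has exactly one solution $h$, and that it is positive. Another construction of $h$, by upper and lower solutions, is given in \cite[Appendix B]{KS}. For $n=2$ and $m=1$, Clerc, Kowalczyk and Smyrnelis \cite{CKS2} found a solution joining $-h(x_1)$ to $h(x_1)$ in the $x_2$ direction, and Sourdis \cite{Sou} showed that it minimizes the energy under compactly supported perturbations.

\subsection{Vortex solutions}
From now on $n\geq3$. We write $x=(x_1,z)\in\R\times\R^{n-1}$ and $e_z=z/|z|$. The Ginzburg-Landau system $\Delta\eta=(|\eta|^2-1)\eta$ has a standard vortex $\eta:\R^{n-1}\to\R^{n-1}$ (cf. \cite{HH,FG}), of the form
\begin{equation}\label{eta}
\eta(z)=f(|z|)e_z,\qquad f\in C^\infty(\R)\text{ odd and increasing},\qquad f(+\infty)=1.
\end{equation}
Its counterpart for \eqref{pain} is described by the following result.

\begin{theorem}[Smyrnelis {\cite[Theorem 1.1]{Smy}}]\label{main}
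For every $n\geq3$, equation \eqref{pain} has a solution $y\in C^\infty(\R^n;\R^{n-1})$ with these properties.
\begin{itemize}
\item[(i)] $y(x)=y_\rad(x_1,|z|)e_z$, where $y_\rad(x_1,\sigma)$ belongs to $C^\infty(\R^2;\R)$ and is odd in $\sigma$.
\item[(ii)] $y_\rad>0$, $\partial_{x_1}y_\rad<0$ and $\partial_\sigma y_\rad>0$ on $\R\times(0,\infty)$.
\item[(iii)] $|y(x)|<h(x_1)$ on $\R^n$, and $y_\rad(x_1,\sigma+l)\to h(x_1)$ in $C^1_\loc(\R^2;\R)$ as $l\to\infty$.
\item[(iv)] Fix $z\in\R^{n-1}$. For $t_1<0$ and $\tau\in\R^{n-1}$, set
\begin{equation}\label{ytilde}
\tilde y(t_1,\tau):=\frac{\sqrt2}{\lambda}\,y\Big(-\lambda^2,z+\frac\tau\lambda\Big),\qquad\text{where }\lambda=\big(-\tfrac32t_1\big)^{1/3}.
\end{equation}
As $l\to-\infty$, the maps $\tilde y(t_1+l,\tau)$ converge in $C^1_\loc(\R^n;\R^{n-1})$ to $\eta(\tau)$ if $z=0$, and to $e_z$ if $z\neq0$.
\end{itemize}
\end{theorem}

We shall obtain (iv) from an estimate that is uniform in $z$, and is not contained in \cite{Smy}:
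\begin{equation}\label{rate}
\Big|\sqrt2\,y(x)-\sqrt{-x_1}\,\eta\big(\sqrt{-x_1}\,z\big)\Big|\leq\frac{2(n+4)}{\sqrt{-x_1}},\qquad\forall x_1<-3,\ \forall z\in\R^{n-1}.
\end{equation}

\subsection{The method and earlier work}
The only previous proof of Theorem \ref{main} known to us is the original one. In \cite{Smy}, $y$ is a limit of equivariant energy minimizers. Its limits at infinity are identified by transferring minimality to them and classifying minimal solutions. Property (ii) is obtained from gradient bounds for large $x_1$, followed by a moving plane argument with oblique planes in unbounded domains. That construction also gives minimality under equivariant perturbations, which is not part of the theorem and is not considered here.

Our proof replaces these steps by two observations. First, the profile $\sqrt2\,y_\rad$ can be trapped between two functions of the form $\sqrt m f(\sqrt m\,\sigma)$ with $m=-x_1+O(1)$ as $x_1\to-\infty$. This gives (iv) directly. Second, in the half-space $\{x_2>0\}$ the component of $y$ along the $x_2$ axis solves a scalar equation whose coefficients are monotone in $x_1$ and $x_2$. Comparing this component with its translates gives (ii). Then (iii) follows from the uniqueness of $h$.

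The tools are classical. Lemma \ref{comp} is the quotient argument for sublinear equations, in the spirit of Brezis and Oswald \cite{BO}; such a quotient was applied to the Painlev\'e P.D.E. in \cite{Sou}. Comparison with translates is the idea of the sliding method \cite{BN}. Dividing a degree one profile by the radius, which adds two dimensions, is a well-known device. Working with one component in a half-space is taken from \cite{Smy}, but no result of that paper is used. Besides \eqref{hm} and \eqref{eta}, we rely only on the strong maximum principle and interior estimates \cite{GT}, and on the method of sub- and supersolutions \cite{Sat}.

\section{General results for the scalar reduction of \eqref{pain}}

This section contains the comparison lemma, the reduction of \eqref{pain} to a scalar equation, and the barriers. They are combined in Section \ref{proof}.

\begin{lemma}\label{comp}
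Let $\Omega\subset\R^N$ be open and bounded, and let $b\geq0$ in $\Omega$. Let $u_1,u_2\in C^2(\Omega)\cap C(\overline\Omega)$, with $u_1\geq0$ and $u_2>0$ on $\overline\Omega$, satisfy
\[
\Delta u_1\geq(x_1+bu_1^2)u_1,\qquad\Delta u_2\leq(x_1+bu_2^2)u_2\qquad\text{in }\Omega.
\]
If $u_1\leq u_2$ on $\partial\Omega$, then $u_1\leq u_2$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $\rho:=u_1/u_2$ has a maximum larger than $1$, attained on a nonempty compact set $K\subset\Omega$. On the open set $\{\rho>1\}$ we have
\[
\operatorname{div}(u_2^2\nabla\rho)=u_2\Delta u_1-u_1\Delta u_2\geq b\,u_1u_2(u_1^2-u_2^2)\geq0.
\]
By the strong maximum principle $K$ is also open, which is impossible.
\end{proof}

We now reduce \eqref{pain} to a scalar equation. Let $w$ be a smooth function of $(x_1,Z)\in\R\times\R^{n+1}$ that depends only on $x_1$ and $\sigma=|Z|$. We also write it as $w(x_1,\sigma)$, a smooth function which is even in $\sigma$. Its Laplacian is $\Delta_{n+2}w=w_{x_1x_1}+w_{\sigma\sigma}+\frac n\sigma w_\sigma$. For $x=(x_1,z)\in\R^n$, the product rule gives
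\begin{equation}\label{lift}
\Delta\big(x_i\,w(x_1,|z|)\big)=x_i\,(\Delta_{n+2}w)(x_1,|z|),\qquad i=2,\ldots,n.
\end{equation}
Hence $y(x)=w(x_1,|z|)\,z/\sqrt2$ solves \eqref{pain} as soon as
\begin{equation}\label{eqw}
\Delta_{n+2}w=(x_1+\sigma^2w^2)w.
\end{equation}

The barriers for \eqref{eqw} are built from the smooth even function $g(s):=f(s)/s$. For $m>0$, let
\[
P(m,\sigma):=m\,g(\sqrt m\,\sigma),\qquad\text{so that}\qquad\sigma P(m,\sigma)=\sqrt m\,f(\sqrt m\,\sigma).
\]

\begin{lemma}\label{lemP}
The function $P$ is positive, and satisfies
\begin{equation}\label{P}
P_{\sigma\sigma}+\frac n\sigma P_\sigma=(\sigma^2P^2-m)P,\qquad0<P_m\leq\frac Pm,\qquad P_{mm}\leq\frac{n-3}{4m^2}\,P.
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta(z)=g(|z|)z$, identity \eqref{lift} gives $g''+\frac nsg'=(f^2-1)g$. The first relation follows by scaling. For $s>0$ we have $0<f<1$, so $(s^ng')'<0$, and therefore $g'<0$. In particular $g(0)>0$. As $g+sg'=f'\geq0$, we obtain $-g\leq sg'\leq0$ for $s\geq0$. With $s=\sqrt m\,\sigma$, it remains to compute
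\[
P_m=g+\tfrac12sg'\in[\tfrac12g,g],\qquad
4mP_{mm}=s^2g''+3sg'=s^2(f^2-1)g-(n-3)sg'\leq(n-3)g.\qedhere
\]
\end{proof}

\begin{lemma}\label{bar}
Let $\mu(x_1):=n+\log(1+e^{-x_1})$.
\begin{itemize}
\item[(i)] The function $\overline w:=P(\mu(x_1),\sigma)$ satisfies $\Delta_{n+2}\overline w\leq(x_1+\sigma^2\overline w^2)\overline w$ in $\R^{n+2}$.
\item[(ii)] For $a<-3$, the function $\underline w_a:=\cos(x_1-a)P(-a-3,\sigma)$ satisfies
\[
\Delta_{n+2}\underline w_a\geq(x_1+\sigma^2\underline w_a^2)\underline w_a\quad\text{and}\quad0\leq\underline w_a\leq\overline w\qquad\text{for }|x_1-a|\leq\tfrac\pi2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\mu\geq n$, $\mu+x_1\geq n$, $-1<\mu'<0$ and $0<\mu''\leq\frac14$. By \eqref{P},
\[
\overline w_{x_1x_1}=\mu''P_m+(\mu')^2P_{mm}\leq\Big(\frac1{4n}+\frac{n-3}{4n^2}\Big)\overline w\leq\overline w.
\]
Thus $\Delta_{n+2}\overline w\leq(1-\mu+\sigma^2\overline w^2)\overline w$, and $1-\mu\leq x_1$.

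(ii) By \eqref{P}, $\Delta_{n+2}\underline w_a=\big(a+2+\sigma^2P(-a-3,\sigma)^2\big)\underline w_a$. In the slab we have $x_1<a+2$ and $0\leq\underline w_a\leq P(-a-3,\sigma)$, which gives the differential inequality. Moreover $-a-3<-x_1<\mu(x_1)$ there, and $P$ increases with $m$, so $\underline w_a\leq\overline w$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first solve \eqref{eqw} in the balls $B_R\subset\R^{n+2}$ centered at the origin, taking the upper barrier as boundary value, and then let $R\to\infty$.

\begin{lemma}\label{exist}
For each $R>0$, equation \eqref{eqw} has a solution $w_R(x_1,\sigma)$, smooth on $\overline{B_R}$, with $0<w_R\leq\overline w$ on $\overline{B_R}$ and $w_R=\overline w$ on $\partial B_R$. Along a sequence $R\to\infty$, the $w_R$ converge locally uniformly to a smooth positive solution $w\leq\overline w$ of \eqref{eqw} in $\R^{n+2}$. In addition,
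\begin{equation}\label{trap}
P(-x_1-3,\sigma)\leq w(x_1,\sigma)\leq P(\mu(x_1),\sigma),\qquad\forall x_1<-3,\ \forall\sigma\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The equation $\Delta_{n+2}u=(x_1+|Z|^2u^2)u$ has a smooth right hand side, and $0\leq\overline w$ are a smooth subsolution and a smooth supersolution of it. By monotone iteration \cite{Sat}, it has a solution $w_R\in C^\infty(\overline{B_R})$ lying between them and equal to $\overline w$ on $\partial B_R$. The strong maximum principle gives $w_R>0$. By Lemma \ref{comp} with $b=|Z|^2$, this Dirichlet problem has no other positive solution. Hence $w_R$ is invariant under orthogonal transformations of $Z$, that is, it depends only on $x_1$ and $\sigma$.

Let $a<-3$ and $\Omega=B_R\cap\{|x_1-a|<\frac\pi2\}$. At each point of $\partial\Omega$, either $\underline w_a=0$ or $w_R=\overline w\geq\underline w_a$. Lemma \ref{comp} gives $\underline w_a\leq w_R$ in $\Omega$. At $x_1=a$, this reads $P(-a-3,\sigma)\leq w_R(a,\sigma)$.

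Since $0<w_R\leq\overline w$, interior estimates provide a sequence $R\to\infty$ along which $w_R$ converges in $C^2_\loc(\R^{n+2})$ to a smooth solution $w$. It satisfies $0\leq w\leq\overline w$ and \eqref{trap}. In particular $w\not\equiv0$, so $w>0$ by the strong maximum principle.
\end{proof}

We define
\[
v(x_1,\sigma):=\sigma\,w(x_1,\sigma),\qquad y_\rad:=\frac v{\sqrt2},\qquad y(x):=\frac{w(x_1,|z|)\,z}{\sqrt2}.
\]
Then $y$ is a smooth solution of \eqref{pain} with property (i). For $\sigma>0$, the profile $v$ is positive, and \eqref{eqw} becomes
\begin{equation}\label{eqv}
v_{x_1x_1}+v_{\sigma\sigma}+\frac{n-2}\sigma\,v_\sigma=\Big(x_1+\frac{n-2}{\sigma^2}+v^2\Big)v.
\end{equation}
The next three lemmas establish (ii), (iii) and (iv) in turn.

\begin{lemma}\label{mono}
We have $v_{x_1}<0$ and $v_\sigma>0$ for $\sigma>0$.
\end{lemma}

\begin{proof}
For $x=(x_1,z)\in\R^n$, let $U$, $U_R$ and $\overline U$ be the products of $x_2$ with $w$, $w_R$ and $\overline w$ respectively, evaluated at $(x_1,|z|)$. By \eqref{lift}, both $U$ and $U_R$ solve
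\begin{equation}\label{half}
\Delta u=(x_1+b\,u^2)u\quad\text{for }x_2>0,\qquad b(x):=\frac{|z|^2}{x_2^2}=1+\frac{x_3^2+\cdots+x_n^2}{x_2^2}.
\end{equation}
Let $p=(\alpha,-\beta,0,\ldots,0)$ with $\alpha\geq0$ and $\beta>0$, and let $x_2>\beta$. When $x$ is replaced by $x+p$, the coefficients $x_1$ and $b$ do not decrease, while $\mu(x_1)$ and $|z|$ do not increase. This has two consequences. First, $U^p(x):=U(x+p)$ satisfies
\[
\Delta U^p\geq\big(x_1+b\,(U^p)^2\big)U^p\qquad\text{for }x_2>\beta.
\]
Second, since $\overline U=\sqrt{\mu/b}\,f(\sqrt\mu\,|z|)$ and $f$ is increasing, we have
\[
U^p(x)\leq\overline U(x+p)\leq\overline U(x)\qquad\text{for }x_2>\beta.
\]
We compare $U^p$ with $U_R$ in $\Omega=\{x\in\R^n:|x|<R,\ x_2>\beta\}$. The function $U_R$ is positive on $\overline\Omega$. On the flat part of $\partial\Omega$ we have $U^p=0$, and on the spherical part $U^p\leq\overline U=U_R$. Lemma \ref{comp} gives $U^p\leq U_R$ in $\Omega$. Letting $R\to\infty$ and taking $z=(\sigma,0,\ldots,0)$, we find
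\[
v(x_1+\alpha,\sigma-\beta)\leq v(x_1,\sigma),\qquad\forall\alpha\geq0,\ \forall\sigma>\beta>0.
\]
Therefore $v_{x_1}\leq0$ and $v_\sigma\geq0$ for $\sigma>0$.

Let $q\geq0$ be either $-v_{x_1}$ or $v_\sigma$, and suppose that $q$ vanishes at a point with $\sigma>0$. This point is a minimum of $q$, so $\nabla q=0$ and $q_{x_1x_1}+q_{\sigma\sigma}\geq0$ there. However, differentiating \eqref{eqv} shows that at this point $q_{x_1x_1}+q_{\sigma\sigma}$ equals $-v$ in the first case, and $-2(n-2)v/\sigma^3$ in the second. Both values are negative, a contradiction.
\end{proof}

\begin{lemma}\label{far}
Property {\rm(iii)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
As $\sigma\to\infty$, the profile $v(x_1,\sigma)\leq\sqrt{\mu(x_1)}$ increases strictly to a limit $H(x_1)$, which is positive and nonincreasing. Interior estimates for \eqref{eqv} show that $v(x_1,\sigma+l)\to H(x_1)$ in $C^2_\loc(\R^2)$ as $l\to\infty$. Hence $H''=x_1H+H^3$. We have $H(+\infty)=0$, since a positive limit would force $H''\to+\infty$, in contradiction with $H'\leq0$. By \eqref{trap}, $\sqrt{-x_1-3}\leq H\leq\sqrt{\mu(x_1)}$ for $x_1<-3$, so $H\sim\sqrt{-x_1}$ as $x_1\to-\infty$. Thus $H/\sqrt2$ solves \eqref{hm}, and must be $h$. Finally, $v<H$ means that $|y(x)|<h(x_1)$.
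\end{proof}

\begin{lemma}\label{left}
Estimate \eqref{rate} and property {\rm(iv)} of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
Let $x_1<-3$, so that $-x_1\leq\mu(x_1)\leq-x_1+n+1$. Both $w$ and $P(-x_1,\sigma)$ lie between the two bounds in \eqref{trap}. By \eqref{P}, we also have $\sigma P_m\leq\sigma P/m\leq m^{-1/2}$. Consequently,
\[
|v-\sigma P(-x_1,\sigma)|\leq\int_{-x_1-3}^{\mu(x_1)}\frac{dm}{\sqrt m}=\frac{2(\mu(x_1)+x_1+3)}{\sqrt{\mu(x_1)}+\sqrt{-x_1-3}}\leq\frac{2(n+4)}{\sqrt{-x_1}},
\]
which is \eqref{rate}.

Now fix $z$. For $\lambda>0$ and $(\xi,\tau)\in\R\times\R^{n-1}$, set
\[
Y^\lambda(\xi,\tau):=\frac{\sqrt2}\lambda\,y\Big(-\lambda^2+\frac\xi\lambda,\,z+\frac\tau\lambda\Big),\qquad\theta:=\Big(1-\frac\xi{\lambda^3}\Big)^{1/2}.
\]
On any compact set and for large $\lambda$, \eqref{rate} and \eqref{pain} give
\[
Y^\lambda=\theta\,\eta\big(\theta(\lambda z+\tau)\big)+O(\lambda^{-2}),\qquad\Delta Y^\lambda=\big(|Y^\lambda|^2-\theta^2\big)Y^\lambda.
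\]
Let $u(\tau):=\eta(\tau)$ if $z=0$, and $u(\tau):=e_z$ if $z\neq0$. Since $\theta\to1$, the first relation shows that $Y^\lambda(\xi,\tau)\to u(\tau)$ locally uniformly as $\lambda\to\infty$. The second shows that $\Delta Y^\lambda$ is locally bounded, uniformly for large $\lambda$. By interior $C^{1,\gamma}$ estimates, the convergence holds in $C^1_\loc(\R^n)$. In particular $Y^\lambda_\xi\to0$.

Finally, let $\lambda=(-\frac32t_1)^{1/3}$, so that $d\lambda/dt_1=-1/(2\lambda^2)$. Differentiating \eqref{ytilde}, we obtain
\[
\tilde y=Y^\lambda,\qquad\nabla_\tau\tilde y=\nabla_\tau Y^\lambda,\qquad\tilde y_{t_1}=Y^\lambda_\xi+\frac1{2\lambda^3}\big(Y^\lambda+(\tau\cdot\nabla_\tau)Y^\lambda\big),
\]
where the right hand sides are evaluated at $(0,\tau)$. As $t_1\to-\infty$, they converge to $u$, $\nabla_\tau u$ and $0$ respectively, uniformly for bounded $\tau$. This is (iv), and Theorem \ref{main} is proved.
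\end{proof}

\end{document}
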